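\documentclass[preprint,prd,tightenlines,nofootinbib,eqsecnum]{revtex4-2}

\usepackage{amsmath,amssymb,mathtools}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\mcM}{\mathcal{M}}
\newcommand{\mcT}{\mathcal{T}}
\newcommand{\mcP}{\mathcal{P}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcU}{\mathcal{U}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\swap}{(1\leftrightarrow2)}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Spinning test bodies and Killing--Yano symmetry:\texorpdfstring{\\}{ }quadratic-in-spin integrability in all dimensions without field equations, and quartic order in four-dimensional Einstein spacetimes}
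\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the motion of a spinning test body is Liouville integrable at quadratic order in spin in every spacetime with a principal Killing--Yano tensor. The dimension $D\geq4$ is arbitrary and no field equations are assumed. The body obeys the Mathisson--Papapetrou--Tulczyjew--Dixon equations with the quadrupole coupling $\frac18R_{abcd}S^{ab}S^{cd}$, which in four-dimensional Einstein spacetimes is that of a black hole. We construct all $\lfloor D^2/4\rfloor+1$ first integrals required for a generic spin tensor. The proof rests on two facts. The Riemann tensor is the Hessian of a scalar function of the principal tensor $h$, and the integrals are generated by the substitution $(h,\xi)\to(h-\lambda S,\xi+\lambda p)$, where $\xi$ is the primary Killing vector. One exact formula then gives all their Dirac brackets. In four-dimensional Einstein spacetimes we also cancel the remainder in closed form through quartic order in spin. This extends the recent quartic-order integrability of a test black hole in Kerr to arbitrary cosmological constant and NUT charge.
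\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction and Summary}

\subsection{Context and Scope}

Carter's constant \cite{Carter} makes Kerr geodesics integrable, and much of this structure survives when the orbiting body spins. R\"udiger \cite{Rudiger} found two hidden constants of the Mathisson--Papapetrou--Tulczyjew--Dixon (MPTD) equations \cite{Dixon} at linear order in spin. Comp\`ere, Druart and Vines \cite{CDV} extended them to quadratic order for a body with the quadrupole of a black hole ($\kappa=1$), and Ramond \cite{RamondKerr} proved involution. Ramond, Isoyama and Druart \cite{RID} then carried this result to four-dimensional Einstein spacetimes with a non-degenerate Killing--Yano (KY) tensor. Their theorem is our starting point. Its proof uses both the Einstein equations and four-dimensional bivector calculus, although no field equations are needed at linear order \cite{RI}.

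In Kerr itself more is now known. Scattering data pointed to integrability through quartic order in spin \cite{ABGZ}. Ramond \cite{Ramond4} established it by solving, with exact computer algebra, for the coefficients of an Ansatz. He also gave numerical evidence that no conservative coupling works at fifth order. Charges that are exact in the spin are known in complex self-dual backgrounds \cite{Kim}.

In higher dimensions, the role of the KY tensor is played by the \emph{principal tensor} of the Myers--Perry and Kerr--NUT--(A)dS metrics \cite{FKK}. It makes geodesic motion integrable \cite{PKVK} and parallel transport solvable \cite{CFK}. For a particle with Grassmann spin variables, Kubiz\v{n}\'ak and Cariglia \cite{KC} found $D$ integrals and showed their involution for $D\leq7$. Recent work relates separability at linear order in spin to that of parallel transport \cite{WS}, and gives spin-dependent quantities conserved at leading order \cite{Screen}. We know of no integrability result for $D>4$ that includes a quadrupole.

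This leaves three questions. Does the theorem of \cite{RID} need the Einstein equations? Does it need four dimensions? Is the quartic result of \cite{Ramond4} special to Kerr? With the quadrupole coupling specified below, the answer to each is no.

\subsection{Main Results and Contributions}

\begin{itemize}
\item Section~\ref{sec:KY}---the Riemann tensor of a spacetime with principal tensor $h$ is the Hessian of $V=-\frac12\xi_a\xi^a$, viewed as an invariant function of the bivector $h$.
\item Section~\ref{sec:constants}---generating functions for $\lfloor D^2/4\rfloor+1$ first integrals. They contain the Killing invariants, the Hamiltonian, generalized Carter and R\"udiger constants, and the integrals of higher degree in the spin that are needed when $D\geq6$.
\item Section~\ref{sec:quadratic} (Theorem 1)---these integrals are independent and in involution at quadratic order in spin, for all $D\geq4$ and without field equations. This covers the off-shell Kerr--NUT--(A)dS family, with its $\lfloor D/2\rfloor$ arbitrary functions. The integrability theorem of \cite{RID} is the case $D=4$, $R_{ab}=\Lambda g_{ab}$.
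\item Section~\ref{sec:quartic} (Theorem 2)---in that case, integrability holds through quartic order in spin. In Kerr this recovers the existence result of \cite{Ramond4}. The extension to the other Einstein backgrounds is new, as is a proof that can be followed by hand.
\end{itemize}

As in \cite{RID,Ramond4}, integrability is meant perturbatively: the brackets vanish up to a stated order in spin. The body is neutral. We do not claim that our quadrupole is the only integrable one, or that for $D>4$ it is that of a Myers--Perry black hole (see \cite{GPR} for the latter). We leave the cubic order open outside four-dimensional Einstein spacetimes. If the fifth-order obstruction observed in \cite{Ramond4} holds, the order in Theorem 2 cannot be raised.

Several ideas are borrowed. Shifting the argument of invariant functions is the method of Manakov \cite{Manakov} and of Mishchenko and Fomenko \cite{MF}. Its connection with curvature operators is known in projective geometry \cite{Bolsinov}. The curvature components of the Kerr--NUT--(A)dS metrics were expressed through derivatives of one function in \cite{HHOY}. The functions that we shift are Casimirs of a nonlinear deformation of the Poincar\'e Poisson algebra. Deformations of this kind were used to construct connections in \cite{CMS}, and for polynomial $V$ their Casimirs were computed in \cite{Tsymbaliuk}. Our contribution is to apply the shift to this nonlinear structure, to identify the result with MPTD dynamics, and to compute the error exactly.

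\subsection{Organization of the paper}

Section~\ref{sec:eom} defines the model, and Sec.~\ref{sec:Ham} gives its Hamiltonian form in any dimension. Section~\ref{sec:KY} contains the geometry and Sec.~\ref{sec:constants} the construction of the integrals. The two theorems are stated and proved in Secs.~\ref{sec:quadratic} and~\ref{sec:quartic}. Appendix~\ref{app:4D} compares our hypotheses with those of \cite{RID} and gives an example. Appendix~\ref{app:beta} proves one technical identity.

\section{Equations of motion at quadratic order in spin}
\label{sec:eom}

In this section and the next, the background is any smooth Lorentzian spacetime of dimension $D\geq4$. All statements are local. The symbol $O(S^k)$ denotes a smooth function that vanishes to order $k$ at zero spin.

\subsection{Notation}

We use the signature $(-,+,\dots,+)$ and write $\ip uv=u_av^a$ and $u^2=\ip uu$. Bivectors are treated as skew endomorphisms $B^a{}_b$, that is, as elements of $\fg=\so(D-1,1)$. We set $\ip BY=-\frac12\tr(BY)$ and $(u\wedge v)_{ab}=u_av_b-v_au_b$. Then
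\begin{equation}\label{algebra}
\ip B{u\wedge v}=\ip u{Bv},\qquad
[B,u\wedge v]=Bu\wedge v+u\wedge Bv,\qquad
\ip B{[Y,Z]}=\ip{[B,Y]}Z.
\end{equation}
The curvature operator $\mcR(B)_{ab}=\frac12R_{abcd}B^{cd}$ is symmetric on $\fg$. Its sign is fixed by $\mcR(u\wedge v)=[\nabla_u,\nabla_v]-\nabla_{[u,v]}$ on vectors. Frames are orthonormal, oriented and time-oriented, and ``invariant'' refers to the identity component of the Lorentz group. Finally,
\begin{equation}
n:=\lfloor D/2\rfloor,\qquad \ell:=\lfloor (D-1)/2\rfloor .
\end{equation}

\subsection{MPTD equations and the quadrupole model}

The body has a future-directed timelike momentum $p$, with $\mu^2=-p^2$, and a spin bivector $S$. We impose the Tulczyjew--Dixon spin supplementary condition (TD SSC)
\begin{equation}\label{SSC}
Sp=0 .
\end{equation}
Conservative multipoles can be encoded in a covariant scalar $U(x,p,S)$ \cite{Ramond4}. The MPTD equations then read
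\begin{equation}\label{MPTD}
\nabla_vp=-\mcR(S)v-\nabla U,\qquad
\nabla_vS=p\wedge v+U_p\wedge p-[U_S,S].
\end{equation}
Here $v$ is tangent to the worldline, $U_p$ and $U_S$ are the gradients in $p$ and $S$, and $\nabla U$ is the gradient in $x$ with $p$ and $S$ parallel transported.

At quadratic order we take
\begin{equation}\label{H}
U=\tfrac12\ip S{\mcR(S)}=\tfrac18R_{abcd}S^{ab}S^{cd},\qquad H:=\tfrac12p^2+U .
\end{equation}
This coupling is familiar from covariant Hamiltonian models \cite{dAKvH} and from the $\mathcal N=2$ supersymmetric worldline \cite{JMPS}. In proper time it gives Dixon's force $-\frac16J^{bcde}\nabla_aR_{bcde}$ and torque $\frac43R^{[a}{}_{cde}J^{b]cde}$, with the spin-induced quadrupole
\begin{equation}
J^{abcd}=\frac3{4\mu}\bigl(S^{ab}S^{cd}-S^{[ab}S^{cd]}\bigr).
\end{equation}

\subsection{Comparison with the four-dimensional black-hole quadrupole}
\label{sec:compare}

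Let $D=4$ and $\hat p=p/\mu$. Under \eqref{SSC}, the $\kappa=1$ Hamiltonian of \cite{RID} is
\begin{equation}
H_{\kappa=1}=\tfrac12p^2+\tfrac12R_{abcd}\,\hat p^a(S^2)^{bc}\hat p^d .
\end{equation}
Choose a frame with $e_0=\hat p$ and $S=S_\circ\,e_1\wedge e_2$, so that the spin vector is $s=\pm S_\circ e_3$. The Einstein tensor has $G_{33}=R_{0101}+R_{0202}-R_{1212}$, and therefore
\begin{equation}\label{Hdiff}
H-H_{\kappa=1}=\tfrac12S_\circ^2\,(R_{1212}-R_{0101}-R_{0202})=-\tfrac12G_{ab}s^as^b .
\end{equation}
If $R_{ab}=\Lambda g_{ab}$, this is the Casimir $\frac12\Lambda S_\circ^2$, and the two models have the same dynamics. In other backgrounds, \eqref{Hdiff} specifies a Ricci coupling that the vacuum quadrupole leaves undetermined.

\section{Hamiltonian formulation and reduction in any dimension}
\label{sec:Ham}

We first describe Hamiltonian flows in a frame that rotates with the spin. The Dirac bracket takes a simple form in terms of this frame.

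\subsection{Poisson structure and the co-rotating derivative}

Let $\mcM$ be the space of all $(x,p,S)$ with $p$ future-directed and timelike. Its standard bracket \cite{Kunzle,dAKvH,RID} is, in index-free form,
\begin{equation}\label{PB}
\{F,G\}=\ip{\nabla F}{G_p}-\ip{F_p}{\nabla G}-\ip{F_p}{\mcR(S)G_p}-\ip S{[F_S,G_S]} .
\end{equation}
The flow $\dot F=\{F,G\}$ of a function $G$ is thus
\begin{equation}\label{flow}
\dot x=G_p,\qquad \dot p=-\nabla G-\mcR(S)G_p,\qquad \dot S=-[G_S,S],
\end{equation}
where dots on tensors are covariant derivatives along the flow.

Define the \emph{co-rotating derivative} by $\mcD_Gu=\dot u+G_Su$ on vectors and $\mcD_GB=\dot B+[G_S,B]$ on bivectors. It is the ordinary derivative of components in a frame transported by $\dot e=-G_Se$. By \eqref{flow},
\begin{equation}\label{corot}
\mcD_GS=0,\qquad \mcD_Gp=b_G:=G_S\,p-\nabla G-\mcR(S)G_p .
\end{equation}
If $F$ is an invariant function of the frame components of some tensors, then $\{F,G\}=\mcD_GF$ can be computed by the chain rule.

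\subsection{Dirac bracket and physical phase space}

Let $\mcT\subset\mcM$ be the submanifold $Sp=0$. For a vector-valued function $u$, put $C_u=\ip u{Sp}$. On $\mcT$ its gradients are $(C_u)_p=-Su$, $(C_u)_S=u\wedge p$ and $\nabla C_u=0$. Equation \eqref{corot} then gives, on $\mcT$,
\begin{equation}\label{CG}
\mcD_G(Sp)=S\,b_G,\qquad b_{C_u}=\bigl(p^2+\mcR(S)S\bigr)u-\ip up\,p .
\end{equation}
For small spin the matrix $p^2+\mcR(S)S$ is invertible. The flow of $G+C_u$ is therefore tangent to $\mcT$ if
\begin{equation}\label{multiplier}
u=-\bigl(p^2+\mcR(S)S\bigr)^{-1}b_G .
\end{equation}
The Dirac bracket is the derivative along this flow, $\{F,G\}^\mcP=\{F,G+C_u\}$. Since $\{F,C_u\}=-\ip u{Sb_F}=\ip{b_F}{Su}$, it equals
\begin{equation}\label{Dirac}
\{F,G\}^\mcP=\{F,G\}-\ip{b_F}{\Omega\,b_G},\qquad \Omega:=S\bigl(p^2+\mcR(S)S\bigr)^{-1}.
\end{equation}
The matrix $\Omega$ is skew and $O(S)$. By \eqref{CG}, the bracket vanishes when either argument is of the form $C_u$, so it depends only on the restrictions of $F$ and $G$ to $\mcT$. For $D=4$ it is the bracket used in \cite{RID,Ramond4}.

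On $\mcT$ the spin belongs to $\so(p^\perp)\simeq\so(D-1)$, which has rank $\ell$. Every flow \eqref{flow} conjugates $S$, so the $\ell$ basic invariants of $S$ are Casimirs. The physical phase space $\mcP\subset\mcT$ is obtained by fixing a regular adjoint orbit of $\so(D-1)$.

The bracket is non-degenerate on $\mcP$. Indeed, suppose that the flow of $G'=G+C_u$ vanishes at a point. Then $G'_p$, $\nabla G'$ and $[G'_S,S]$ vanish there. Variations of $S$ along $\mcP$ have the form $[Y,S]$ with $Y\in\fg$, so $\ud G=\ip{G'_S}{[Y,S]}=0$ along $\mcP$. The number of integrals needed for Liouville integrability is thus
\begin{equation}\label{count}
\tfrac12\dim\mcP=D+\tfrac12\bigl[\dim\so(D-1)-\ell\bigr]=\lfloor D^2/4\rfloor+1 .
\end{equation}
This is $5$, $7$ and $10$ for $D=4$, $5$ and $6$.

\subsection{Hamilton's equations}

Apply \eqref{flow} to $\frac12p^2+U+C_u$. The velocity is $v=p+U_p-Su$, and the equation for $p$ is the first of \eqref{MPTD}. The equation for the spin is $\dot S=-[U_S,S]+Su\wedge p$, which becomes the second of \eqref{MPTD} on substituting $Su=p+U_p-v$. The Dirac flow of $\frac12p^2+U$ is therefore exactly the MPTD system with the TD SSC.

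For the model \eqref{H}, one has $U_p=0$ and $b_H=-\nabla U=O(S^2)$. Hence $v=p+O(S^3)$ in every background.

\section{Principal tensor and curvature structure}
\label{sec:KY}

We now specialize the background. The aim of this section is to show that one scalar function determines the curvature, and to derive the two identities \eqref{Casimir} on which the rest of the paper depends.

\subsection{Principal tensor basics}

A \emph{principal tensor} is a two-form $h$ satisfying
\begin{equation}\label{CCKY}
\nabla_Xh=X\wedge\xi\qquad\text{for all }X,
\end{equation}
with $\xi$ a Killing vector, together with two non-degeneracy conditions:
\begin{enumerate}
\item[(i)] the $D$ complex eigenvalues of $h$ are distinct;
\item[(ii)] the $n$ scalars $\sigma_i=-\tr(h^{2i})/4i$, $1\leq i\leq n$, have independent differentials.
\end{enumerate}
The Killing property is usually derived from the other conditions \cite{KFK}; we simply include it in the definition. Off-shell Kerr--NUT--(A)dS metrics satisfy these hypotheses at generic points \cite{FKK}, and so do the Lorentzian metrics with null eigenvalue gradients of \cite{FKKnull}. No canonical form of the metric will be used.

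By (i), the centralizer $\ft$ of $h$ in $\fg$ has the basis $h,h^3,\dots,h^{2n-1}$. These are the gradients on $\fg$ of the $\sigma_i$, so that $\nabla_X\sigma_i=\ip X{h^{2i-1}\xi}$. Condition (ii) then says that
\begin{equation}\label{faithful}
Y\in\ft,\quad Y\xi=0\quad\Longrightarrow\quad Y=0 .
\end{equation}
A bivector orthogonal to all $[Y,h]$ lies in $\ft$, and one orthogonal to all $X\wedge\xi$ annihilates $\xi$. Consequently
\begin{equation}\label{span}
\fg=\{[Y,h]\}+\{X\wedge\xi\},
\end{equation}
where $Y$ ranges over bivectors and $X$ over vectors. In other words, the map sending a frame to the components of $h$ is a submersion onto an invariant open set $\mcU\subset\fg$.

Define the bivector $A$ by $AX=\nabla_X\xi$. The Killing equation and the Ricci identity applied to \eqref{CCKY} give, respectively,
\begin{equation}\label{intcond}
\nabla_XA=\mcR(X\wedge\xi),\qquad [h,\mcR(B)]=[A,B].
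\end{equation}
Pairing the second equation with $Y$ and using the symmetry of $\mcR$, we find
\begin{equation}\label{sectional}
\mcR([Y,h])=[Y,A].
\end{equation}
The choice $Y=h$ shows that $A\in\ft$.

\subsection{Polynomial invariants of a bivector and a vector}

For $B\in\fg$, define
\begin{equation}
\det(z-B)=\sum_ic_i(B)\,z^{D-2i},\qquad k_j(B)=\sum_{i=0}^jc_i(B)\,B^{2(j-i)} .
\end{equation}
Thus $k_0=1$ and $k_1=B^2+\ip BB$. The $k_j(h)$ with $j<n$ form the usual tower of Killing tensors \cite{FKK}. The symmetric part of the adjugate of $z-B$ is $\sum_jk_jz^{D-1-2j}$. Cramer's rule then gives, for non-null $v$,
\begin{equation}\label{phi}
\phi_j(B,v):=\tfrac12\ip v{k_j(B)v}=\tfrac12v^2\,c_j(B_v),\qquad 0\leq j\leq n-1 .
\end{equation}
Here $B_v$ is the orthogonal projection of $B$ to $\so(v^\perp)$, and $c_j(B_v)$ is the corresponding coefficient of its characteristic polynomial on $v^\perp$.

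For odd $D$ there is one more invariant. Let $\omega(B)$ be the vector dual to $B^{\wedge n}/n!$. It satisfies $B\omega=0$, and it is non-zero when $B$ has rank $2n$. We put
\begin{equation}\label{phin}
\phi_n(B,v):=\ip{\omega(B)}v ,
\end{equation}
which equals $\pm|v^2|^{1/2}\Pf(B_v)$ for timelike $v$. For either parity of $D$, the label $j$ now runs from $0$ to $\ell$. All these polynomials satisfy
\begin{equation}\label{translation}
\phi_j(B+X\wedge v,\,v)=\phi_j(B,v).
\end{equation}
This holds for timelike $v$ because $B_v$ is unchanged, and hence for all $v$.

\subsection{The curvature as a Hessian}

Let $j\leq n-1$ and differentiate the spacetime scalar $\phi_j(h,\xi)$. By \eqref{CCKY} and \eqref{translation}, only the variation of $\xi$ contributes:
\begin{equation}
\nabla_X\phi_j(h,\xi)=\ip{k_j\xi}{AX}=-\ip{k_jA}{\nabla_Xh}.
\end{equation}
The bivector $k_jA$ lies in $\ft$, say $k_jA=\sum_ia_ih^{2i-1}$. Then $\ud\phi_j=-\sum_ia_i\,\ud\sigma_i$. By (ii), we may work in a coordinate box with the $\sigma_i$ among the coordinates. There, $-\phi_j(h,\xi)$ is a function of the $\sigma_i$ alone, with partial derivatives $a_i$. It defines an invariant function $V_j$ on $\mcU$ such that
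\begin{equation}\label{Vj}
V_j(h)=-\phi_j(h,\xi),\qquad V_j'(h)=k_j(h)A ,
\end{equation}
where a prime denotes the gradient on $\fg$. For odd $D$, we have $\nabla_X\phi_n(h,\xi)=-\ip{A\omega}X=0$, since $A$ is an odd polynomial in $h$. We let $V_n$ be the constant $-\phi_n(h,\xi)$.

The function $V:=V_0=-\frac12\xi^2$ has the following property:
\begin{equation}\label{Hessian}
V'(h)=A,\qquad V''(h)=\mcR .
\end{equation}
The first equation is the case $j=0$ of \eqref{Vj}. Differentiating it along spacetime gives $V''(X\wedge\xi)=\nabla_XA$, and differentiating it along a frame rotation gives $V''([Y,h])=[Y,A]$. By \eqref{intcond} and \eqref{sectional}, $V''$ and $\mcR$ agree on both terms of \eqref{span}. This proves the second equation.

\subsection{Summary: two identities}

For $B\in\mcU$ and an \emph{arbitrary} vector $v$, define
\begin{equation}\label{Phi}
\Phi_j(B,v):=\phi_j(B,v)+V_j(B),\qquad 0\leq j\leq\ell .
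\end{equation}
By construction $\Phi_j(h,\xi)=0$. Let $\Phi$ be any of these functions, with gradients $Z=\partial\Phi/\partial B$ and $\eta=\partial\Phi/\partial v$. At every $(B,v)$,
\begin{equation}\label{Casimir}
[Z,B]=\eta\wedge v,\qquad Zv=V'(B)\,\eta .
\end{equation}

The first identity is the invariance condition $\ip Z{[Y,B]}+\ip\eta{Yv}=0$, rewritten with \eqref{algebra}. For the second, \eqref{translation} gives $(\partial\phi_j/\partial B)v=0$, so $Zv=V_j'(B)v$. Every $B\in\mcU$ represents $h$ in some frame at some point. For $j\leq n-1$, Eq.~\eqref{Vj} therefore yields $V_j'(B)v=V'(B)k_j(B)v=V'(B)\eta$. For $j=n$ both sides vanish.

\section{Generalized Carter and R\"udiger constants}
\label{sec:constants}

\subsection{Generating functions}

The functions \eqref{Phi} vanish on the background. We shift their arguments by the momenta of the body and take Taylor coefficients:
\begin{equation}\label{gen}
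w_\lambda:=(h-\lambda S,\ \xi+\lambda p),\qquad
I_{jk}:=\frac1{k!}\frac{\ud^k}{\ud\lambda^k}\Phi_j(w_\lambda)\Big|_{\lambda=0}.
\end{equation}
By invariance, these are well-defined functions on $\mcM$. Our set of integrals $\mcI$ is listed in Table~\ref{tab}. It has $n^2+1$ members for $D=2n$ and $n^2+n+1$ for $D=2n+1$, in agreement with \eqref{count}.

Each $I\in\mcI$ is a polynomial in $S$. We call its term of lowest degree the \emph{leading part}, and denote that degree by $d_I$. The entries of the table follow from the fact that $\phi_j$ is quadratic in $v$ for $j\leq n-1$ and linear in $v$ for $j=n$.

\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{7pt}
\begin{tabular}{llll}
\hline\hline
Integral & Range & $d_I$ & Leading part\\
\hline
$I_{j1}$ & $0\leq j\leq n-1$ & $0$ & $\ip{k_j(h)\xi}p$\\
$I_{j2}$ & $0\leq j\leq n-1$ & $0$ & $\frac12\ip p{k_j(h)p}$\\
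$I_{jk}$ & $1\leq j\leq n-1$, \ $3\leq k\leq2j+1$ & $k-2$ & $[\lambda^{k-2}]\,\phi_j(h-\lambda S,p)$\\
$I_{nk}$ & $D$ odd, \ $1\leq k\leq n$ & $k-1$ & $[\lambda^{k-1}]\,\phi_n(h-\lambda S,p)$\\
\hline\hline
\end{tabular}
\caption{The set $\mcI$. The symbol $[\lambda^a]$ extracts the coefficient of $\lambda^a$.}
\label{tab}
\end{table}

\subsection{The first members of the family}

For $j=0$ we have $\Phi_0=\frac12v^2+V(B)$, and \eqref{Hessian} gives
\begin{equation}
I_{01}=p_a\xi^a+\tfrac12S^{ab}\nabla_a\xi_b,\qquad I_{02}=\tfrac12p^2+\tfrac12\ip S{\mcR(S)}=H .
\end{equation}
The first is Dixon's Killing invariant. The second is the Hamiltonian \eqref{H}, so the coefficient of the quadrupole term is a Taylor coefficient.

For $j=1$ we have $2\phi_1=\ip BBv^2-(Bv)^2$. On $\mcT$ this gives
\begin{align}
2I_{12}&=\ip hh\,p^2-(hp-S\xi)^2-4\ip hS\ip\xi p+\ip SS\,\xi^2\notag\\
&\quad+\bigl\langle S,\ k_1(h)\mcR(S)+\bigl(hS+Sh+2\ip hS\bigr)A\bigr\rangle,\label{Carter}\\
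I_{13}&=-2H\,\ip hS+I_{01}\ip SS+O(S^3).\label{Rudiger}
\end{align}
The second line of \eqref{Carter} is $V_1''(S,S)$, obtained by differentiating $V_1'=k_1V'$. Equation \eqref{Carter} is a quadratic-in-spin Carter constant, valid in every dimension. Equation \eqref{Rudiger} shows that $I_{13}$ is equivalent at this order to R\"udiger's constant $\ip hS$.

\section{Covariant proof of quadratic-in-spin integrability in all dimensions}
\label{sec:quadratic}

\subsection{Integrability}

\subsubsection{Statement of the result}

\noindent\textbf{Theorem 1.} \emph{Consider a Lorentzian spacetime of dimension $D\geq4$ with a principal tensor. The set $\mcI$ has $\frac12\dim\mcP$ members, contains the Hamiltonian \eqref{H}, and has the following properties.}
\begin{enumerate}
\item[(a)] \emph{For all $I,J\in\mcI$,}
\begin{equation}\label{main}
\{I,J\}^\mcP=O\bigl(S^{\,3+m_I+m_J}\bigr),\qquad m_I:=\max(d_I-1,0).
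\end{equation}
\emph{The brackets involving some $I_{j1}$ vanish exactly.}
\item[(b)] \emph{The leading parts of the members of $\mcI$, together with the $\ell$ spin Casimirs, have independent differentials on an open dense subset of $\mcT$.}
\end{enumerate}
\emph{The MPTD system with the TD SSC and the quadrupole coupling \eqref{H} is therefore Liouville integrable at quadratic order in spin, for a generic spin tensor.}

\subsubsection{About the error terms}

All brackets in \eqref{main} are $O(S^3)$, which is the criterion of \cite{RID}. That bound alone would say nothing about an integral of high degree in the spin, so we prove the sharper one. For $d_I\geq1$, the quadrupole contributes to $\{I,H\}^\mcP$ at order $S^{d_I+1}$. Equation \eqref{main} leaves a remainder of order $S^{d_I+2}$, which is where an octupole would first contribute.

Part (b) is stated for leading parts so that independence does not rely on terms of the size of the error. The functions $\epsilon^{-d_I}I(x,p,\epsilon S)$ converge to their leading parts, with derivatives, as $\epsilon\to0$. At any point of the open set in (b), the integrals themselves are thus independent on $\mcP$ once the spin is scaled down sufficiently.

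\subsubsection{Method}

We compute the bracket of two generating functions rather than those of their coefficients. Let $\Phi$ and $\Psi$ be any two of the $\Phi_j$, possibly equal. For distinct non-zero $\lambda$ and $\nu$, set
\begin{equation}
G_1=\lambda^{-2}\Phi(w_\lambda),\qquad G_2=\nu^{-2}\Psi(w_\nu),\qquad \mcD_i=\mcD_{G_i}.
\end{equation}
Let $(Z_1,\eta_1)$ be the gradient of $\Phi$ at $w_\lambda$, and $(Z_2,\eta_2)$ that of $\Psi$ at $w_\nu$. The only source of error will be the nonlinearity of $V'$. We measure it by the bivectors $\rho(\lambda)$ and $\rho[\lambda,\nu]$, defined by
\begin{equation}\label{rho}
V'(h-\lambda S)=A-\lambda\mcR(S)+\lambda^2\rho(\lambda),\qquad
\rho[\lambda,\nu]=\frac{\rho(\lambda)-\rho(\nu)}{\lambda-\nu}.
\end{equation}
By \eqref{Hessian} and Taylor's theorem, both are smooth, including at $\lambda=0$ and at $\lambda=\nu$. With $V^{(m)}$ the $m$th derivative of $V$ at $h$,
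\begin{equation}\label{rhoseries}
\rho(\lambda)=\tfrac12V^{(3)}(S,S,\cdot)-\tfrac\lambda6V^{(4)}(S,S,S,\cdot)+\tfrac{\lambda^2}{24}V^{(5)}(S,S,S,S,\cdot)-\cdots .
\end{equation}
In particular, $\rho(\lambda)=O(S^2)$ and $\rho[\lambda,\nu]=O(S^3)$.

\subsection{Computation of the Poisson brackets}

\subsubsection{The flow of a generating function}

Since $\nabla_Xh=X\wedge\xi$ and $\nabla_X\xi=AX$, the gradients of $G_1$ are
\begin{equation}
(G_1)_p=\lambda^{-1}\eta_1,\qquad (G_1)_S=-\lambda^{-1}Z_1,\qquad \nabla G_1=\lambda^{-2}(Z_1\xi-A\eta_1).
\end{equation}
The identities \eqref{Casimir} at $w_\lambda$ read
\begin{equation}\label{Casimirlambda}
[Z_1,h-\lambda S]=\eta_1\wedge(\xi+\lambda p),\qquad
Z_1(\xi+\lambda p)=\bigl(A-\lambda\mcR(S)+\lambda^2\rho(\lambda)\bigr)\eta_1 .
\end{equation}
We insert them into the co-rotating derivatives. Besides $\mcD_1S=0$, we obtain
\begin{subequations}\label{D1}
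\begin{align}
\mcD_1p&=-\lambda^{-2}\bigl[Z_1(\xi+\lambda p)-A\eta_1+\lambda\mcR(S)\eta_1\bigr]=-\rho(\lambda)\eta_1,\label{D1p}\\
\mcD_1h&=\lambda^{-1}\bigl(\eta_1\wedge\xi-[Z_1,h]\bigr)=p\wedge\eta_1-[Z_1,S],\label{D1h}\\
\mcD_1\xi&=\lambda^{-1}(A\eta_1-Z_1\xi)=Z_1p+\mcR(S)\eta_1-\lambda\rho(\lambda)\eta_1 .\label{D1xi}
\end{align}
\end{subequations}

\subsubsection{An exact formula for the bracket}

Hold $(Z_1,\eta_1)$ fixed, and consider the following vector field on the space of pairs $(B,v)$:
\begin{equation}
\pi(B,v):=\bigl(\eta_1\wedge v-[Z_1,B],\ V'(B)\eta_1-Z_1v\bigr).
\end{equation}
It annihilates $\Psi$. Indeed, if $(Z,\eta)$ is the gradient of $\Psi$ at $(B,v)$, then \eqref{algebra} and \eqref{Casimir} give
\begin{equation}\label{piPsi}
\ud\Psi(\pi)=\bigl\langle Z_1,[Z,B]-\eta\wedge v\bigr\rangle+\bigl\langle\eta_1,Zv-V'(B)\eta\bigr\rangle=0 .
\end{equation}
Moreover $\pi(w_\lambda)=0$ by \eqref{Casimirlambda}. Subtracting this from $\pi(w_\nu)$ yields
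\begin{equation}
\frac{\pi(w_\nu)}{\lambda-\nu}=\Bigl(p\wedge\eta_1-[Z_1,S],\ \ Z_1p+\mcR(S)\eta_1+\frac{\nu^2\rho(\nu)-\lambda^2\rho(\lambda)}{\lambda-\nu}\,\eta_1\Bigr).
\end{equation}
On the other hand, $\mcD_1w_\nu=(\mcD_1h,\ \mcD_1\xi+\nu\mcD_1p)$. Comparison with \eqref{D1} shows that
\begin{equation}\label{Dw}
\mcD_1w_\nu=\frac{\pi(w_\nu)}{\lambda-\nu}+\bigl(0,\ \nu^2\rho[\lambda,\nu]\,\eta_1\bigr).
\end{equation}
Applying $\nu^{-2}\ud\Psi$ and using \eqref{piPsi}, we find
\begin{equation}\label{masterM}
\{G_2,G_1\}=\ip{\eta_2}{\rho[\lambda,\nu]\,\eta_1}.
\end{equation}
Equation \eqref{D1p} gives $b_{G_1}=-\rho(\lambda)\eta_1$, and likewise $b_{G_2}=-\rho(\nu)\eta_2$. The Dirac bracket \eqref{Dirac} is therefore
\begin{equation}\label{master}
\boxed{\;\{\Psi(w_\nu),\Phi(w_\lambda)\}^\mcP=\lambda^2\nu^2\Bigl(\ip{\eta_2}{\rho[\lambda,\nu]\,\eta_1}-\ip{\rho(\nu)\eta_2}{\Omega\,\rho(\lambda)\eta_1}\Bigr).\;}
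\end{equation}
No expansion in the spin has been made. By continuity, \eqref{master} also holds when $\lambda=\nu$ or $\lambda\nu=0$.

\subsubsection{Proof of part (a)}

The bracket $\{I_{j'k'},I_{jk}\}^\mcP$ is the coefficient of $\lambda^k\nu^{k'}$ in \eqref{master}, with $\Phi=\Phi_j$ and $\Psi=\Phi_{j'}$. It vanishes if $k=1$ or $k'=1$. Otherwise we need the coefficient of $\lambda^{k-2}\nu^{k'-2}$ in the large parentheses.

By \eqref{rhoseries}, the coefficient of $\lambda^a\nu^b$ in $\rho[\lambda,\nu]$ has spin degree $a+b+3$, and that of $\lambda^a$ in $\rho(\lambda)$ has degree $a+2$. The vector $\eta_1$ is $k_j(h-\lambda S)(\xi+\lambda p)$ for $j\leq n-1$, and $\omega(h-\lambda S)$ for $j=n$. So each power of $\lambda$ brings one more power of $S$, with at most one exception if $j\leq n-1$ and none if $j=n$.

Extracting $\lambda^{k-2}$ thus raises the spin degree by at least $\max(k-3,0)$ in the first case and by $k-2$ in the second. By Table~\ref{tab}, this number is $m_I$ for $I=I_{jk}$ in both cases. The same count applies to $\nu$. The first term of \eqref{master} therefore contributes $O(S^{3+m_I+m_J})$, and the second contributes $O(S^{5+m_I+m_J})$. This proves \eqref{main}.

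\subsection{Independence of the integrals}

To prove part (b), we fix a spacetime point and differentiate only with respect to $p$ and $S\in\so(p^\perp)$. The $D$ leading parts with $d_I=0$ do not depend on $S$, so the Jacobian is block triangular. We treat its two diagonal blocks in turn.

By (i), the complexified tangent space is an orthogonal sum of $n$ non-degenerate planes $E_i$, on which $h$ has eigenvalues $\pm z_i\neq0$. For odd $D$ there is also the line $E_0$ spanned by $\omega(h)$. The numbers $z_i^2$ are distinct. We write $\xi_i$ and $p_i$ for the components in $E_i$.

\subsubsection{The orbital block}

The $p$-gradients of the leading parts with $d_I=0$ are $k_j\xi$ and $k_jp$ for $0\leq j\leq n-1$, together with $\omega$ for odd $D$. The $k_j$ span the polynomials in $h^2$ of degree less than $n$. Modulo $E_0$, these include the projectors onto the $E_i$. The gradients thus span the same space as the vectors $\xi_i$, $p_i$ and, for odd $D$, $\omega$.

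No $\xi_i$ vanishes. Otherwise the bivector equal to $h$ on $E_i$ and to zero on $E_i^\perp$ would contradict the complexification of \eqref{faithful}. Hence the gradients form a basis whenever $p_i\wedge\xi_i\neq0$ for every $i$. Their determinant is a non-zero polynomial in $p$, so this block has rank $D$ for a dense open set of timelike $p$.

\subsubsection{The spin block}

Let $h_p$ be the projection of $h$ to $\so(p^\perp)$. It has distinct eigenvalues on $p^\perp$ for generic $p$. To see this, note that by \eqref{phi} and \eqref{phin} its discriminant is a rational function of $p$, so one complex example suffices. For odd $D$, take $p\in E_0$, which gives the eigenvalues $\pm z_1,\dots,\pm z_n$. For even $D$, take a non-null $p\in E_1$, which gives $0,\pm z_2,\dots,\pm z_n$.

We use the following theorem of Mishchenko and Fomenko \cite{MF}. \emph{Let $P_1,\dots,P_\ell$ be homogeneous generators of the invariant polynomials of a complex semisimple Lie algebra of rank $\ell$, and let $a$ be a regular semisimple element. Then the coefficients of $\lambda^i$ in $P_j(a-\lambda S)$, for $1\leq j\leq\ell$ and $1\leq i\leq\deg P_j$, are algebraically independent polynomials in $S$.}

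For $\so(D-1)$ the generators are $c_1,\dots,c_{n-1}$ and, for odd $D$, the Pfaffian. By \eqref{phi} and \eqref{phin}, on $\mcT$ the function $\phi_j(h-\lambda S,p)$ equals $P_j(h_p-\lambda S)$ times a non-zero function of $p$. The top coefficients, $i=\deg P_j$, are the $\ell$ spin Casimirs. The others are exactly the leading parts with $d_I\geq1$ in Table~\ref{tab}.

Apply the theorem with $a=h_p$. Algebraically independent polynomials have independent differentials outside a proper algebraic subset, and the complement of such a subset is dense in the real form. The spin block thus has full rank for generic $p$ and $S$. This completes the proof of Theorem 1.

\section{Quartic-in-spin integrability in four-dimensional Einstein spacetimes}
\label{sec:quartic}

Equation \eqref{master} gives the remainder explicitly. In this section we take $D=4$ and $R_{ab}=\Lambda g_{ab}$, and use Hodge duality to cancel its cubic and quartic terms.

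\subsection{Statement of the result}

Let $(\star B)_{ab}=\frac12\varepsilon_{abcd}B^{cd}$. This operator is symmetric, squares to $-1$, and commutes with every $[Y,\cdot\,]$. Define $y:=(\star S)p/p^2$. On $\mcT$ one has $S=\star(p\wedge y)$, and $s=\mu y$ is the spin vector. For $m\geq3$, introduce the complex multilinear forms
\begin{equation}
W_m(B_1,\dots,B_m):=V^{(m)}(B_1,B_2,\dots,B_m)-\ui\,V^{(m)}(\star B_1,B_2,\dots,B_m).
\end{equation}
Two of the arguments will always be $S$, so we abbreviate
\begin{equation}
W(B_1,\dots,B_m):=W_{m+2}(S,S,B_1,\dots,B_m).
\end{equation}

Let $(Z,\eta)$ be the gradient of $\Phi_j$ at $w_\lambda$, while $W$ is evaluated at $h$. We define
\begin{equation}\label{abc}
\alpha=W(y\wedge\eta),\qquad
\beta=W(y\wedge\xi,\,y\wedge\eta)+W(y\wedge Zy),\qquad
\gamma=\lambda\,W(S,\,y\wedge\eta).
\end{equation}
Thus $\alpha=O(S^3)$, while $\beta$ and $\gamma$ are $O(S^4)$. The corrected generating functions are
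\begin{equation}\label{corrected}
\hat\Phi_j(\lambda):=\Phi_j(w_\lambda)+\lambda^2\delta,\qquad
\delta:=\re\Bigl(-\frac\ui6\,\alpha-\frac1{24}\,\beta+\frac\ui{24}\,\gamma\Bigr).
\end{equation}
Let $\hat I_{jk}$ be their Taylor coefficients in $\lambda$.

\medskip
\noindent\textbf{Theorem 2.} \emph{Consider a four-dimensional Einstein spacetime with a principal tensor. The five functions $\hat I_{01},\hat I_{02},\hat I_{11},\hat I_{12},\hat I_{13}$ are independent in the sense of Theorem 1(b), and all their Dirac brackets are $O(S^5)$. The Hamiltonian $\hat H=\hat I_{02}$ is}
\begin{equation}\label{H4}
\hat H=\tfrac12p^2+\tfrac12\ip S{\mcR(S)}-\tfrac16\,y^a\ip{\star S}{(\nabla_a\mcR)(S)}-\tfrac1{24}\,y^ay^b\ip S{(\nabla_a\nabla_b\mcR)(S)} .
\end{equation}
\medskip

The Hamiltonian \eqref{H4} does not involve $h$. In terms of the Weyl tensor, and up to the Casimir $\frac16\Lambda\ip SS$, it is
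\begin{equation}
\hat H=-\frac{\mu^2}2+\Bigl(-\frac12C_{abcd}+\frac{s^e\nabla_eC^\star_{abcd}}{6\mu}+\frac{s^es^f\nabla_e\nabla_fC_{abcd}}{24\mu^2}\Bigr)\hat p^as^b\hat p^cs^d .
\end{equation}
These are the black-hole couplings of \cite{Ramond4}. In the notation used there, $\kappa_2=\kappa_3=\kappa_4=1$, the curvature-squared couplings vanish, and the total-derivative coupling $\lambda_4$ is set to zero.

\subsection{Proof of the result}

Since $\delta=O(S^3)$, the leading parts are those of Table~\ref{tab}, and independence follows from Theorem 1. To obtain \eqref{H4}, set $j=0$ and $\lambda=0$ in \eqref{abc}, so that $\eta=\xi$ and $Z=A$. Then use the derivatives of \eqref{Hessian},
\begin{align}
y^a\nabla_a\mcR&=V^{(3)}(y\wedge\xi,\cdot,\cdot),\\
y^ay^b\nabla_a\nabla_b\mcR&=V^{(4)}(y\wedge\xi,y\wedge\xi,\cdot,\cdot)+V^{(3)}(y\wedge Ay,\cdot,\cdot).
\end{align}
It remains to estimate the brackets.

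\subsubsection{Algebraic rules for $W$}

By \eqref{Hessian} and the Einstein equations, $V''-\Lambda/3$ is an algebraic Weyl tensor at every point of $\mcU$. Such tensors form a linear space, so each $V^{(m)}(\cdot,\cdot,B_3,\dots,B_m)$ with $m\geq3$ is one as well. The left and right duals of a Weyl tensor coincide, and are again a Weyl tensor. It follows that $W_m$ is totally symmetric, that $\star$ acts as multiplication by $\ui$ in each argument, and that the algebraic Bianchi identity holds in each pair of arguments. The derivative of $W_m$ with respect to $h$ is $W_{m+1}$.

On $\mcT$ we therefore have, for any vectors $a,b,c,d$ and bivectors $B,Y$,
\begin{subequations}\label{rules}
\begin{gather}
W(p\wedge y,\dots)=-\ui\,W(S,\dots),\qquad W([Y,p\wedge y],\dots)=-\ui\,W([Y,S],\dots),\label{dual}\\
W(a\wedge c,\,b\wedge d,\dots)-W(a\wedge d,\,b\wedge c,\dots)=W(a\wedge b,\,c\wedge d,\dots),\label{Bianchi}\\
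W(S,[Y,h],B)=-3\,W([Y,S],B)-W(S,[Y,B]).\label{invariance}
\end{gather}
\end{subequations}
The last rule expresses the invariance of $W_4(S,S,S,B)$ under a simultaneous rotation of $h$, $S$ and $B$.

\subsubsection{Derivatives of the gradients}

We return to the notation of Sec.~\ref{sec:quadratic}, with $\lambda\neq\nu$ fixed and non-zero, and put $\zeta=Z_1\eta_2-Z_2\eta_1$. Equation \eqref{piPsi} holds identically in $(B,v)$. Differentiating it with respect to $v$ and to $B$ shows that, at $w_\nu$, the derivatives of the gradients of $\Psi$ along $\pi$ are
\begin{equation}
\pi\cdot\eta_2=-\zeta,\qquad \pi\cdot Z_2=[Z_2,Z_1]+V''(h-\nu S)(\eta_1\wedge\eta_2).
\end{equation}
Combine this with \eqref{Dw} and with its image under $1\leftrightarrow2$, which also exchanges $\lambda$ and $\nu$. The result is
\begin{equation}\label{closed}
\mcD_1\eta_2=\frac\zeta{\nu-\lambda}+O(S^3),\quad\
\mcD_2\eta_1=\frac\zeta{\nu-\lambda}+O(S^3),\quad\
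\mcD_1Z_2-\mcD_2Z_1=O(S).
\end{equation}
Also $\mcD_iy=O(S^3)$, because $\mcD_iS=0$ and $\mcD_ip=O(S^2)$.

\subsubsection{Cancellation of the remainder}

We write $\equiv$ for equality on $\mcT$ up to $O(S^5)$. Let $\alpha_i,\beta_i,\gamma_i,\delta_i$ be the quantities \eqref{abc} and \eqref{corrected} attached to $G_i$. Put $\partial\alpha:=\mcD_1\alpha_2-\mcD_2\alpha_1$, and similarly for the others.

Since $\delta_i=O(S^3)$, we have $\{\delta_2,\delta_1\}=O(S^5)$ and $b_{G_i+\delta_i}=O(S^2)$. The Dirac correction in \eqref{Dirac} is then also $O(S^5)$, and
\begin{equation}\label{reduce}
\{G_2+\delta_2,\,G_1+\delta_1\}^\mcP\equiv\{G_2,G_1\}+\partial\delta .
\end{equation}
By \eqref{masterM} and \eqref{rhoseries}, the first term is
\begin{equation}\label{obstruction}
\{G_2,G_1\}\equiv\re\Bigl[\frac16\,W(S,\eta_1\wedge\eta_2)-\frac{\lambda+\nu}{24}\,W(S,S,\eta_1\wedge\eta_2)\Bigr].
\end{equation}

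To compute $\partial\delta$, we introduce the quartic quantities
\begin{align}
\Gamma&=W([Z_1,S],\,y\wedge\eta_2)-\swap, & \Upsilon&=W(S,\,y\wedge\zeta),\notag\\
T_{12}&=W(S,\,p\wedge\eta_1,\,y\wedge\eta_2), & T_{21}&=W(S,\,p\wedge\eta_2,\,y\wedge\eta_1).
\end{align}
We claim that
\begin{subequations}
\begin{align}
\partial\alpha&\equiv-\ui\,W(S,\eta_1\wedge\eta_2)-\Gamma,\label{dalpha}\\
\partial\beta&\equiv\ui\,\bigl(4\Gamma+\Upsilon-\lambda T_{12}+\nu T_{21}\bigr),\label{dbeta}\\
\partial\gamma&\equiv\nu T_{12}-\lambda T_{21}+\Upsilon .\label{dgamma}
\end{align}
\end{subequations}
In all three, the derivative of $y$ contributes only $O(S^5)$. In $\partial\alpha$ the derivatives of $\eta_i$ cancel by \eqref{closed}, and \eqref{D1h} leaves
\begin{equation}
\partial\alpha\equiv W\bigl(p\wedge\eta_1-[Z_1,S],\ y\wedge\eta_2\bigr)-\swap .
\end{equation}
Rules \eqref{Bianchi} and \eqref{dual} turn this into \eqref{dalpha}. In $\partial\gamma$, the derivatives of $h$ give $\nu T_{12}-\lambda T_{21}$, and those of $\eta_i$ give $\Upsilon$ by \eqref{closed}. Equation \eqref{dbeta} is proved in App.~\ref{app:beta}.

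In the combination \eqref{corrected}, both $\Gamma$ and $\Upsilon$ cancel, leaving
\begin{equation}
\partial\delta\equiv\re\Bigl[-\frac16\,W(S,\eta_1\wedge\eta_2)+\frac{\ui(\lambda+\nu)}{24}\,(T_{12}-T_{21})\Bigr].
\end{equation}
By \eqref{Bianchi} and \eqref{dual}, $T_{12}-T_{21}=-\ui\,W(S,S,\eta_1\wedge\eta_2)$. Hence $\partial\delta$ cancels \eqref{obstruction}, and \eqref{reduce} is $O(S^5)$.

The bracket $\{\hat\Phi_{j'}(\nu),\hat\Phi_j(\lambda)\}^\mcP$ is jointly smooth in $\lambda$, $\nu$ and the point of $\mcT$. We have shown that its Taylor coefficients in $S$ vanish through fourth order when $\lambda\nu(\lambda-\nu)\neq0$. By continuity they vanish for all $\lambda$ and $\nu$. Differentiating at $\lambda=\nu=0$ gives $\{\hat I_{j'k'},\hat I_{jk}\}^\mcP=O(S^5)$, which completes the proof of Theorem 2.

\appendix

\section{Four-dimensional dictionary and an example}
\label{app:4D}

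The KY tensor $f$ of \cite{RID} is related to ours by $h=-\star f$, with the same Killing vector $\xi$. Its square is $f^2=k_1(h)$, so the second Killing vector used there is $k_1\xi$. If $f$ has rank four, then $h$ has eigenvalues $\pm r$ and $\pm\ui q$ with $r,q$ real and non-zero, and condition (i) holds. The gradients of $\sigma_1$ and $\sigma_2$ are $h\xi$ and $h^3\xi$. Since $h$ is invertible, condition (ii) holds exactly where $\xi$ and $k_1\xi$ are independent. The five integrals of \cite{RID} also need two independent Killing vectors in order to be independent themselves.

As an example, take the off-shell metric \cite{FKKnull}
\begin{equation}
\ud s^2=-\frac{\Delta_r}\Sigma(\ud\psi_0+q^2\ud\psi_1)^2+\frac{\Delta_q}\Sigma(\ud\psi_0-r^2\ud\psi_1)^2+\frac\Sigma{\Delta_r}\ud r^2+\frac\Sigma{\Delta_q}\ud q^2,
\end{equation}
where $\Sigma=r^2+q^2$ and the functions $\Delta_r(r)$ and $\Delta_q(q)$ are arbitrary. Here $\xi=\partial/\partial\psi_0$, and
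\begin{equation}
V=\frac{\Delta_r-\Delta_q}{2\Sigma},\qquad V_1=\frac{q^2\Delta_r+r^2\Delta_q}{2\Sigma}.
\end{equation}
To evaluate \eqref{gen}, one replaces $r$ and $q$ by the corresponding eigenvalue parameters of $h-\lambda S$.

Theorem 1 applies for every choice of $\Delta_r$ and $\Delta_q$. This includes Kerr--Newman and the metrics obtained from Kerr by letting the mass depend on $r$. Theorem 2 applies when
\begin{equation}
\Delta_r=a_0-2Mr+a_2r^2-\tfrac13\Lambda r^4,\qquad \Delta_q=a_0+2Nq-a_2q^2-\tfrac13\Lambda q^4 ,
\end{equation}
with constants $a_0$, $a_2$, $M$ and $N$. In Kerr, $V=\frac12-Mr/\Sigma$. In a frame adapted to $h$, Eq.~\eqref{Hessian} then gives $R_{0101}=\partial_r^2V=-2M\re(r+\ui q)^{-3}$, which is the familiar value $2\re\Psi_2$.

\section{Proof of identity \texorpdfstring{\eqref{dbeta}}{for beta}}
\label{app:beta}

The function $\beta$ is quartic in the spin, so we need only $\mcD_ih=p\wedge\eta_i+O(S)$ and $\mcD_i\xi=Z_ip+O(S)$. The derivatives of $\eta_i$ and $Z_i$ cancel by \eqref{closed}. Hence $\partial\beta\equiv L_1+L_2$, where
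\begin{align}
L_1&=W(p\wedge\eta_1,\,y\wedge\eta_2,\,y\wedge\xi)-\swap,\\
L_2&=\bigl[W(y\wedge Z_1p,\,y\wedge\eta_2)-W(p\wedge\eta_2,\,y\wedge Z_1y)\bigr]-\swap .
\end{align}
We abbreviate $\Theta=W(S,\,Z_1y\wedge\eta_2)-\swap$.

For $L_1$, we apply \eqref{Bianchi}, then \eqref{dual}, then \eqref{Bianchi} again:
\begin{equation}
L_1=-\ui\,W(S,\,\eta_1\wedge\eta_2,\,y\wedge\xi)=-\ui\,\bigl[W(S,\,\eta_1\wedge\xi,\,y\wedge\eta_2)-\swap\bigr].
\end{equation}
The first identity in \eqref{Casimirlambda} gives $\eta_1\wedge\xi=[Z_1,h]+\lambda\,p\wedge\eta_1+O(S)$. With \eqref{invariance}, it follows that
\begin{align}
W(S,\,\eta_1\wedge\xi,\,y\wedge\eta_2)&\equiv-3\,W([Z_1,S],\,y\wedge\eta_2)-W(S,\,Z_1y\wedge\eta_2)\notag\\
&\quad-W(S,\,y\wedge Z_1\eta_2)+\lambda T_{12}.
\end{align}
Antisymmetrizing, we obtain
\begin{equation}\label{L1}
L_1\equiv\ui\,\bigl(3\Gamma+\Theta+\Upsilon-\lambda T_{12}+\nu T_{21}\bigr).
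\end{equation}

For $L_2$, rule \eqref{Bianchi} with $(a,b,c,d)=(p,y,Z_1y,\eta_2)$ gives
\begin{equation}
-W(p\wedge\eta_2,\,y\wedge Z_1y)=W(p\wedge y,\,Z_1y\wedge\eta_2)-W(p\wedge Z_1y,\,y\wedge\eta_2).
\end{equation}
Since $y\wedge Z_1p-p\wedge Z_1y=-[Z_1,p\wedge y]$, we find with \eqref{dual} that
\begin{align}
L_2&=\bigl[-W([Z_1,p\wedge y],\,y\wedge\eta_2)+W(p\wedge y,\,Z_1y\wedge\eta_2)\bigr]-\swap\notag\\
&=\ui\,(\Gamma-\Theta).\label{L2}
\end{align}
The sum of \eqref{L1} and \eqref{L2} is \eqref{dbeta}.

\end{document}
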